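\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Utility maximization in stochastic environments]{Asymptotic analysis of expected utility maximization in fast, slow, and fractional stochastic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
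In an incomplete market with continuous prices, whose mean-variance tradeoff is close to a constant, we study optimal investment for a general utility function. No Markov structure is assumed, and the market price of risk need not converge. We prove that Merton's feedback rule is optimal among all admissible strategies, up to an error quadratic in the fluctuation of the tradeoff. For fractional stochastic environments, Fouque and Hu had obtained first-order optimality only for power utility or within a special family of strategies. We also expand the value function to the second order, find the leading term of the loss of Merton's rule, and give an explicit strategy with a loss of the fourth order. Finally, successive Galtchouk--Kunita--Watanabe decompositions under one fixed measure yield strategies that are optimal to any prescribed order.
\end{abstract}

\maketitle

\section{Introduction}

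When prices are continuous and the mean-variance tradeoff, that is, the integrated squared Sharpe ratio, is deterministic, optimal investment is no harder than in the Black--Scholes model. Every investor holds only the bank account and the num\'eraire portfolio, see \cite{SST09}, and the value function is given by a Gaussian integral.

In a stochastic environment this structure is lost, and for a general utility function no closed form is available. Fouque, Sircar, and Zariphopoulou \cite{FSZ17} proposed to expand the problem for a Sharpe ratio driven by fast and slow factors. Their conclusion, formal for general utilities, is that Merton's rule with a suitably averaged Sharpe ratio reproduces the value function together with its first correction. For Markovian factors, the accuracy of the first-order approximation was proved in \cite{FHS22}, by sub- and supersolutions of the Bellman equation.

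For factors with memory, such as the fractional Ornstein--Uhlenbeck process, there is no finite-dimensional Bellman equation. Fouque and Hu treat power utility in \cite{FH18a}, \cite{FH18b}, and \cite{FH19} by a distortion transformation, which relies on homogeneity. For general utilities, \cite{FH18a} and \cite{FH19} compute the expected utility of Merton's rule and compare it with a specific family of perturbations of that rule. To the best of our knowledge, it has remained open whether the rule is first-order optimal among all strategies, and thus whether their expansion describes the value function.

In this paper, we answer this question affirmatively and continue the expansion. We allow any number of stocks and factors, and the only small parameter is the size $\eps$ of the fluctuation of the tradeoff. We obtain the following.
\begin{enumerate}
\item Merton's rule loses $O(\eps^2)$ against all admissible strategies, in an arbitrary filtration (Theorem \ref{thm:myopic}). Corollary \ref{cor:fOU} gives the consequence for slow and fast fractional factors with any Hurst index.
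\item Under one more concentration condition, the value function has an explicit expansion with error $O(\eps^3)$ (Theorems \ref{thm:second} and \ref{thm:explicit}). An explicit strategy loses $O(\eps^4)$, and the loss of Merton's rule is identified (Theorem \ref{thm:hedged}).
\item In a continuous filtration, $k-1$ orthogonal decompositions produce a strategy that loses $O(\eps^{2k})$, for every $k$ (Theorem \ref{thm:all}).
\end{enumerate}
For Gaussian factors, all hypotheses hold with $\eps$ equal to the $\mathbb L^1$ norm of the kernel (Theorem \ref{thm:gauss}). In these examples we take the market price of risk to be bounded and smooth.

Bounding the loss of a strategy by a duality gap is a standard device, see \cite{HKW06}. Our expansions also contain a linear problem, the expectation of a function of the num\'eraire portfolio. This is an option pricing problem under stochastic volatility, and we treat it by the decomposition technique of \cite{Alos12}, \cite{BG12}, and \cite{AGR20}; see also \cite{Fuk11} and \cite{GS17}. The reduction of Merton's risk tolerance to a heat equation is classical, see \cite{MZ10} and \cite{FSZ17}.

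The closest paper in method is that of Mostovyi \cite{Mos20}, which builds on \cite{KS06a}, \cite{KS06b}, and \cite{MS19}. There, a perturbation enters the primal and dual problems through one multiplicative factor, the num\'eraire. Its effect is offset by a Galtchouk--Kunita--Watanabe decomposition under a measure built from the risk tolerance. The corrections are stopped to bound their quadratic variation, and the primal and dual estimates are then matched. That analysis, like those in \cite{LMZ18} and \cite{MS24}, expands around a fixed base model. With a fast factor the coefficients do not converge, so there is no such model. We start instead from an explicit wealth process $X$ and a deflator $Y$ in the given market, and let the ratio $Y_T/U'(X_T)$ play the role of the perturbed num\'eraire. The corrections of \cite{Mos20} can then be used to bring this ratio close to $1$.

Section \ref{sec:model} describes the model, and section \ref{sec:exp} states the expansion theorems. Section \ref{sec:strat} constructs nearly optimal wealth processes, and section \ref{sec:rt} improves them to arbitrary order. Fractional and multiscale factors are the subject of section \ref{sec:frac}. The proofs are in section \ref{sec:proofs}, and section \ref{sec:counter} contains two counterexamples.

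\section{Model}\label{sec:model}

\subsection{Parametrized family of markets}
Let $T>0$ be fixed, and let $\eps$ range over a subset of $(0,1)$ that accumulates at $0$. For each $\eps$, we are given a stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ satisfying the usual conditions. We suppress the dependence on $\eps$, and all assertions are made for sufficiently small $\eps$. The $\sigma$-algebra $\cF_0$ need not be trivial, so that it can carry the history of a factor. We write $\E_t$ for $\E[\,\cdot\mid\cF_t]$.

The bank account equals $1$, and the returns of $d$ stocks are
\[
R=M+\int_0^\cdot d\br{M}\,\lambda,
\]
where $M$ is a continuous local martingale starting at $0$ and $\lambda$ is $M$-integrable. We set
\[
L:=\lambda\cdot M,\qquad K:=\br{L},\qquad N:=\cE(\lambda\cdot R)=\exp\left(L+\tfrac12K\right).
\]
Thus $K$ is the mean-variance tradeoff and $N$ is the num\'eraire portfolio.

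For a random variable $\xi$ depending on $\eps$, the notation $\xi=O(\eps^j)$ means that
\[
\limsup_{\eps\to0}\eps^{-j}\|\xi\|_{\mathbb L^p}<\infty\quad\text{for every }p<\infty.
\]
For a process, the same notation refers to $\sup_{t\le T}|\xi_t|$. Constants $C$ do not depend on $\eps$.

\subsection{Primal problem}
\begin{as}\label{as:U}
The function $U:(0,\infty)\to\R$ is strictly concave and continuously differentiable, with $U'(0+)=\infty$ and $U'(\infty)=0$. The function $h_0(z):=(U')^{-1}(e^{-z})$ belongs to $C^9(\R)$ and satisfies
\[
h_0'>0,\qquad |h_0^{(j)}|\le C h_0',\quad 2\le j\le 9.
\]
\end{as}
With $r_0:=-U'/U''$, we have $h_0'=r_0(h_0)$. So the last condition says that $r_0^{i-1}r_0^{(i)}$ is bounded for $1\le i\le8$, which is the kind of condition used in \cite{FH18a} and \cite{FH19}. It holds for logarithmic and power utilities and their finite sums. Relative risk aversion may be unbounded. Theorems \ref{thm:first} and \ref{thm:myopic} use only the derivatives of $h_0$ up to the fourth.

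We fix $x>0$. A wealth process is admissible if it is strictly positive and has the form $x+\vartheta\cdot R$. The value function is
\[
u(x):=\operatorname*{ess\,sup}_{X\text{ admissible}}\E_0[U(X_T)],
\]
where the expectation is $-\infty$ on $\{\E_0[U^-(X_T)]=\infty\}$.

\subsection{Dual problem}
Let $V(y):=\sup_{x'>0}(U(x')-x'y)$. Let $y>0$ be $\cF_0$-measurable, let $\nu$ be a continuous local martingale with $\nu_0=0$ and $\br{\nu,M}=0$, and set $Y:=y\,\cE(\nu)/N$. For every admissible $X$, the product $XY$ is a positive local martingale. Therefore, if $V(Y_T)$ is integrable, then
\begin{equation}\label{weak}
u(x)\le\E_0[V(Y_T)]+xy .
\end{equation}
No other result of duality theory is needed.

\subsection{Merton's functions}
With $\eta$ a standard normal variable, $s\ge0$, and $z\in\R$, we set
\[
h(s,z):=\E\left[h_0\left(z+\sqrt s\,\eta-\tfrac s2\right)\right],\qquad
w(s,z):=\E\left[V\left(e^{-z-\sqrt s\,\eta-s/2}\right)\right].
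\]
Let $\chi(s,\cdot):(0,\infty)\to\R$ be the inverse of $h(s,\cdot)$. Then
\[
m(s,x):=w(s,\chi(s,x))+xe^{-\chi(s,x)},\qquad r(s,x):=h_z(s,\chi(s,x))
\]
are the value function and the risk tolerance in a Black--Scholes market with total tradeoff $s$. We also use
\[
g:=e^{-z}h_z,\qquad b:=\frac{h_s}{h_z},\qquad \beta:=b_z+2b^2 .
\]

\subsection{Technical assumptions}
\begin{as}\label{as:K}
There is a constant $\bar s$ such that $\E_0[K_T]\le\bar s-1$. Moreover,
\[
e^{K_T}=O(1)\qquad\text{and}\qquad K_T-\E_0[K_T]=O(\eps).
\]
\end{as}
We introduce the forecast of the tradeoff, its remaining part, and the corresponding objects for the covariation with $L$:
\[
\begin{aligned}
\Phi_t&:=\E_t[K_T],&\kappa&:=\Phi-K,\\
A&:=\br{L,\Phi},\qquad\Psi_t:=\E_t[A_T],\qquad&\alpha&:=\Psi-A.
\end{aligned}
\]
Note that $\kappa\ge0$, $\kappa_T=\alpha_T=0$, and $\alpha_0=\E_0[L_TK_T]$. The Galtchouk--Kunita--Watanabe decomposition of $\Phi$ is written as
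\[
\Phi=\Phi_0+\varphi\cdot M+\Phi^\perp .
\]
The second-order results need the following condition.
\begin{as}\label{as:A}
The martingales $\Phi$ and $\Psi$ are continuous, and $A_T-\E_0[A_T]=O(\eps^2)$.
\end{as}
Finally, we set
\[
z_0:=\chi(\kappa_0,x),\qquad Z:=z_0+\log N .
\]
For a function $F$ of $(s,z)$, we write $F^0:=F(\kappa_0,z_0)$. When $F$ appears in an integrand without arguments, it is evaluated at $(\kappa,Z)$.

\section{Expansion Theorems}\label{sec:exp}

The first theorem shows that incompleteness is invisible at the first order.

\begin{thm}\label{thm:first}
Let Assumptions \ref{as:U} and \ref{as:K} hold, and let $y:=e^{-z_0}$. Then
\[
\begin{aligned}
u(x)&=\E_0\left[V\left(y/N_T\right)\right]+xy+O(\eps^2)\\
&=m(\kappa_0,x)+\E_0\left[\int_0^Tbg\,dA\right]+O(\eps^2).
\end{aligned}
\]
\end{thm}

The next theorem gives the second-order terms.

\begin{thm}\label{thm:second}
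Let Assumptions \ref{as:U}, \ref{as:K}, and \ref{as:A} hold. Then
\begin{equation}\label{second}
\begin{aligned}
u(x)={}&m(\kappa_0,x)+\alpha_0(bg)^0+\tfrac12\alpha_0^2\left(w_{sszz}-\beta^2g\right)^0\\
&+\E_0\left[\int_0^T\left(\beta g\,d\br{L,\Psi}+\tfrac12w_{ss}\,d\br{\Phi}-\tfrac12b^2g\,d\br{\Phi^\perp}\right)\right]+O(\eps^3).
\end{aligned}
\end{equation}
Here $\alpha_0=O(\eps)$, and the terms that follow $\alpha_0(bg)^0$ are $O(\eps^2)$.
\end{thm}

\begin{rem}
In the wealth variable, $bg=\frac12(r\partial_x)^2m$. The first correction therefore has the form found in \cite{FSZ17}, \cite{FH18a}, and \cite{FH19}, with the covariance of $L_T$ and $K_T$ as its coefficient. The term with $\br{\Phi^\perp}$ is the cost of incompleteness.
\end{rem}

If the brackets in \eqref{second} are concentrated too, only their means matter. We write $\bar B_t:=\E_0[B_t]$ and, for $0\le k\le\kappa_0$,
\[
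F^*(k):=\E\left[F\left(\kappa_0-k,\,z_0+\sqrt k\,\eta+\tfrac k2\right)\right],
\]
where the expectation is taken in $\eta$ only.

\begin{thm}\label{thm:explicit}
In addition to the assumptions of Theorem \ref{thm:second}, suppose that
\begin{equation}\label{conc}
K-\bar K=O(\eps),\qquad B-\bar B=O(\eps^3)\quad\text{for }B=\br{L,\Psi},\ \br{\Phi},\ \br{\Phi^\perp}.
\end{equation}
Then the expectation in \eqref{second} can be replaced by
\[
(\beta g)^0\,\E_0[\br{L,\Psi}_T]+\tfrac12(w_{ss})^0\operatorname{Var}(K_T\mid\cF_0)-\tfrac12\int_0^T(b^2g)^*(\bar K_t)\,d\,\E_0[\br{\Phi^\perp}_t].
\]
\end{thm}

\section{Construction of nearly optimal wealth processes}\label{sec:strat}

We call a c\`adl\`ag adapted process $\sigma$ a \emph{clock} if
\[
0\le\sigma\le\bar s\qquad\text{and}\qquad\sigma-\kappa=O(\eps).
\]
A clock is the investor's estimate of the remaining tradeoff. One example is $\sigma^*:=\min(\kappa,\bar s)$, since
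\begin{equation}\label{sigmastar}
0\le\kappa-\sigma^*\le(\Phi-\Phi_0-1)^+\le|\Phi-\Phi_0|^i=O(\eps^i),\qquad i\ge1 .
\end{equation}
We call $(\ell,\nu,c)$ a \emph{correction} if $\ell$ is $M$-integrable, $\nu$ is as in \eqref{weak}, $c$ is $\cF_0$-measurable, and
\[
\br{\ell\cdot M}_T+\br{\nu}_T+c^2
\]
is both bounded by a constant and $O(\eps^2)$. To a clock and a correction we associate the wealth process $X=X^{\sigma,\ell}$ and the deflator $Y$ given by
\begin{equation}\label{XY}
X=x+\left(r(\sigma,X)(\lambda+\ell)\right)\cdot R,\qquad Y=e^{-z_0-c}\,\frac{\cE(\nu)}{N}.
\end{equation}
Lemma \ref{lem:wealth} shows that $X$ is well defined and admissible. The choice $\ell=0$ is Merton's rule.

\begin{thm}\label{thm:myopic}
Let Assumptions \ref{as:U} and \ref{as:K} hold. Then, for every clock $\sigma$,
\[
0\le u(x)-\E_0\left[U\left(X^{\sigma,0}_T\right)\right]=O(\eps^2).
\]
\end{thm}

To improve on Merton's rule, we set
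\begin{equation}\label{ellstar}
\begin{gathered}
\tau:=\inf\left\{t:\ \br{\Phi}_t+(\alpha^2\cdot K)_t\ge1\right\}\wedge T,\\
\ell^*:=1_{[0,\tau]}\left(b(\kappa,Z)\varphi+\alpha\beta_z(\kappa,Z)\lambda\right).
\end{gathered}
\end{equation}
The first term of $\ell^*$ hedges the forecast $\Phi$. The second adjusts the risk tolerance, and it vanishes for power utility.

\begin{thm}\label{thmdummy}\label{thm:hedged}
Let Assumptions \ref{as:U}, \ref{as:K}, and \ref{as:A} hold.
\begin{enumerate}
\item We have $0\le u(x)-\E_0[U(X_T^{\sigma^*,\ell^*})]=O(\eps^4)$.
\item For every clock $\sigma$ and every correction $(\ell,0,0)$, with
\[
\tilde\mu:=\left(b_z(\sigma-\kappa)\lambda+\ell-\ell^*\right)\cdot M,
\]
we have
\[
u(x)-\E_0\left[U\left(X_T^{\sigma,\ell}\right)\right]=\tfrac12\,\E_0\left[\int_0^Tg\,d\br{\tilde\mu}\right]+O(\eps^3).
\]
\end{enumerate}
\end{thm}

\begin{rem}
For $U(x)=x^p/p$, the function $b$ is the constant $\frac{p}{2(1-p)}$. Merton's rule then loses $\frac12b^2\,\E_0[(g\cdot\br{\varphi\cdot M})_T]+O(\eps^3)$. So the rate in Theorem \ref{thm:myopic} cannot be improved in general.
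\end{rem}

\section{Relationship to the risk-tolerance wealth process}\label{sec:rt}

In \cite{KS06b} and \cite{Mos20}, the corrections come from an orthogonal decomposition under a measure whose density is proportional to the product of the dual optimizer and the risk-tolerance wealth process. That process need not exist. Here the product is approximated by $g(\kappa,Z)$, whose stochastic logarithm is $2b\cdot L$ up to terms of order $\eps$. We therefore define
\[
\frac{d\widetilde{\R}}{d\PP}:=\cE(2b\cdot L)_T,\qquad \cT\mu:=\mu-2b\cdot\br{\mu,L}.
\]
Since $b$ is bounded, $\widetilde{\R}$ is a probability measure by Novikov's criterion. The map $\cT$ is the Girsanov bijection from continuous $\PP$-local martingales to continuous $\widetilde{\R}$-local martingales.

Suppose that all $\PP$-local martingales are continuous. We construct corrections $(\ell^k,\nu^k,c^k)$ recursively, starting from $(\ell^1,\nu^1,c^1)=(0,0,0)$. Let $X^k$ and $Y^k$ be given by \eqref{XY} with the clock $\sigma^*$, and let
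\[
\Delta^k:=\log\left(Y_T^k/U'(X_T^k)\right).
\]
The Galtchouk--Kunita--Watanabe decomposition under $\widetilde{\R}$ reads
\begin{equation}\label{GKW}
\E^{\widetilde{\R}}_t[\Delta^k]=c'+\cT(\ell'\cdot M)_t+\nu'_t,\qquad \nu'_0=0,\quad\br{\nu',M}=0 .
\end{equation}
With $\tau':=\inf\{t:\br{\ell'\cdot M}_t+\br{\nu'}_t\ge1\}\wedge T$, we set
\[
\ell^{k+1}:=\ell^k-\ell'1_{[0,\tau']},\qquad\nu^{k+1}:=\nu^k-\nu'_{\cdot\wedge\tau'},\qquad c^{k+1}:=c^k+c'1_{\{|c'|\le1\}} .
\]

\begin{thm}\label{thm:all}
Let Assumptions \ref{as:U} and \ref{as:K} hold, and let all local martingales be continuous. Then, for every $k\ge1$, we have $\Delta^k=O(\eps^k)$ and
\[
u(x)=\E_0[U(X_T^k)]+O(\eps^{2k})=\E_0[V(Y_T^k)]+xY_0^k+O(\eps^{2k}).
\]
If $\widehat X$ is an optimal wealth process, then $\eps^{-k}\log\bigl(U'(\widehat X_T)/U'(X^k_T)\bigr)$ is bounded in probability as $\eps\to0$.
\end{thm}

\section{Fractional and multiscale environments}\label{sec:frac}

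Let $W$ be an $n$-dimensional Brownian motion independent of $\cF_0$, and let the filtration be generated by $\cF_0$ and $W$. Consider a vector of factors
\begin{equation}\label{factor}
\Xi_t=\Xi^0_t+\int_0^tG(t-v)\,dW_v,
\end{equation}
where the curve $\Xi^0$ is $\cF_0$-measurable and $G$ is a matrix-valued kernel in $\mathbb L^2([0,T])$. Both may depend on $\eps$. Let $\Lambda$ be a fixed $\R^n$-valued function, bounded together with its first three derivatives, whose last $n-d$ components vanish. The returns are
\[
R^i=W^i+\int_0^\cdot\Lambda^i(\Xi_t)\,dt,\qquad i=1,\dots,d.
\]
Multiplying $dR$ by an invertible volatility matrix would not change the set of wealth processes.

\begin{thm}\label{thm:gauss}
If $\int_0^T|G(t)|\,dt\le C\eps$, then Assumptions \ref{as:K} and \ref{as:A} and condition \eqref{conc} hold. Thus, under Assumption \ref{as:U}, all the preceding theorems apply, and
\[
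\alpha_0=\iint_{0<v<t<T}\E_0\left[\nabla|\Lambda|^2(\Xi_t)\,G(t-v)\,\Lambda(\Xi_v)\right]dt\,dv .
\]
\end{thm}

The hypothesis does not distinguish between fast and slow factors, and it allows any mixture of time scales. The stationary fractional Ornstein--Uhlenbeck factor with Hurst index $H\in(0,1)$ and time scale $\theta$ is
\begin{equation}\label{fOU}
\begin{gathered}
\Xi_t=\int_{-\infty}^tG(t-v)\,dW'_v,\qquad G(t)=\theta^{-1/2}\mathcal K(t/\theta),\\
\mathcal K(t)=\frac1{\Gamma(H+\frac12)}\left(t^{H-\frac12}-\int_0^t(t-v)^{H-\frac12}e^{-v}\,dv\right).
\end{gathered}
\end{equation}
Here $W'$ is a two-sided Brownian motion. Its past generates $\cF_0$, and after time $0$ it is a linear combination of the components of $W$.

\begin{cor}\label{cor:fOU}
Let Assumption \ref{as:U} hold and let the factor be given by \eqref{fOU}. Set
\[
\begin{aligned}
&\eps:=\theta^{-H},&&\sigma_t:=(T-t)|\Lambda(\Xi_t)|^2&&\text{in the slow regime }\theta\to\infty,\\
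&\eps:=\theta^{\min(1/2,\,1-H)},\quad&&\sigma_t:=(T-t)\,\E\left[|\Lambda(\Xi_0)|^2\right]\quad&&\text{in the fast regime }\theta\to0.
\end{aligned}
\]
Then Theorem \ref{thm:gauss} applies, and $\sigma$ is a clock. In particular, the strategy $r(\sigma,X)\lambda$ is optimal among all admissible strategies up to $O(\eps^2)$.
\end{cor}

These are the zeroth-order strategies of \cite{FH19} and \cite{FH18a}, respectively.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary estimates}
We set $\cL F:=\frac12(F_{zz}+F_z)-F_s$. The \emph{weight} of the derivative $\partial_s^i\partial_z^j$ is $2i+j$.

\begin{lem}\label{lem:merton}
Under Assumption \ref{as:U}, we have $0<r(s,x)\le Cx$. The function $b$ and its derivatives of weight at most $7$ are bounded. The function $w$ and its derivatives of weight at most $10$ are bounded by $Ce^{C(s+|z|)}$. Moreover,
\begin{equation}\label{ids}
\begin{gathered}
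\cL w=0,\qquad w_z=e^{-z}h,\qquad w_s=\tfrac12g,\qquad w_{sz}=bg,\qquad w_{szz}=\beta g,\\
g_z=2bg,\qquad\cL\beta=-2b\beta_z,
\end{gathered}
\end{equation}
and, with $b$ and its derivatives evaluated at $(s,\chi(s,x))$,
\begin{equation}\label{chi}
\begin{gathered}
\chi_x=\frac1r,\qquad r_x=2b+1,\qquad\partial_s\log r=b_z,\\
\chi_s=-b,\qquad\chi_{sx}=-\frac{b_z}r,\qquad\chi_{ss}=bb_z-b_s .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The inequality $|h_0''|\le Ch_0'$ gives
\begin{equation}\label{harnack}
e^{-C|a|}h_0'(z)\le h_0'(z+a)\le e^{C|a|}h_0'(z).
\end{equation}
Integrating the same inequality from $-\infty$, where $h_0$ vanishes, gives $h_0'\le Ch_0$. By \eqref{harnack}, we may differentiate under the expectations that define $h$ and $w$. It follows that $0<h_z\le Ch$, that $|\partial_z^jh|\le Ch_z$ for $2\le j\le9$, that $h_s=\frac12(h_{zz}-h_z)$, and that $\cL w=0$. By monotone convergence, $h(s,\cdot)$ maps $\R$ onto $(0,\infty)$.

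A derivative of $b$ of weight $i$ is a polynomial in the ratios $\partial_z^jh/h_z$ with $j\le i+2$, so it is bounded for $i\le7$. Since $\frac d{dz}V(e^{-z})=e^{-z}h_0(z)$, the shift $\eta\mapsto\eta-\sqrt s$ gives $w_z=e^{-z}h$. This yields the growth bounds and the formulas for $w_s$, $w_{sz}$, $g_z$, and $w_{szz}$. Both $g$ and $\beta g$ are derivatives of $w$, up to a constant factor, so
\[
0=\cL(\beta g)=g\,\cL\beta+\beta_zg_z .
\]
This completes \eqref{ids}. The identities \eqref{chi} follow by differentiating $h(s,\chi(s,x))=x$.
\end{proof}

Let $\cH_j$ be the class of semimartingales $S=S'+S''$ starting at $0$, where $S'$ is a local martingale and
\[
[S']_T^{1/2}+\int_0^T|dS''|=O(\eps^j).
\]
We write $S\equiv_j\tilde S$ if $S-\tilde S\in\cH_j$. The inequalities of H\"older, Burkholder--Davis--Gundy, and Kunita--Watanabe give the following rules, which we use without comment. If $S\in\cH_j$, $\tilde S\in\cH_i$, and $\xi=O(\eps^i)$ is an integrand, then
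\[
S=O(\eps^j),\qquad\xi\cdot S\in\cH_{i+j},\qquad[S,\tilde S]\in\cH_{i+j}.
\]
A local martingale in $\cH_0$ is a martingale, and conditional expectations preserve orders. If $Q$ is continuous and increasing with $Q_0=0$ and $Q_T=O(\eps)$, then the indicator that $Q$ reaches $1$ is at most $Q_T^i$ for every $i$. Hence stopping an element of $\cH_0$ when $Q$ reaches $1$ changes it by an element of every $\cH_i$.

Under Assumption \ref{as:K}, we have
\[
L,\ K\in\cH_0,\qquad\Phi-\Phi_0,\ A\in\cH_1,\qquad\alpha=O(\eps).
\]
Under Assumption \ref{as:A}, also $\Psi-\Psi_0\in\cH_2$.

Let $\mu$ be a continuous local martingale starting at $0$, and let $q\in\R$. We write $e^{q\mu}=\cE(4q\mu)^{1/4}e^{2q^2\br\mu}$ and apply the Cauchy--Schwarz inequality and the maximal inequality for positive supermartingales. This gives
\begin{equation}\label{expmom}
\E\left[\sup_{t\le T}e^{q\mu_t}\right]\le\left(2\,\E\left[e^{4q^2\br\mu_T}\right]\right)^{1/2}.
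\end{equation}
Next, $z_0$ is bounded because $\chi_s$ and $\kappa_0$ are, and $0\le\kappa\le\Phi$. So \eqref{expmom} and Doob's inequality show that $e^{\kappa+|Z|}=O(1)$. For a correction $(\ell,\nu,c)$, we set
\[
\tilde Z:=-\log Y=Z+c-\nu+\tfrac12\br\nu .
\]
Then $\tilde Z-Z=O(\eps)$ and $e^{|\tilde Z|}=O(1)$. Consequently, every function of exponential growth is $O(1)$ along $(\kappa,Z)$ and along $(\kappa,\tilde Z)$. If its $z$-derivative also has exponential growth, the two evaluations differ by $O(\eps)$.

For continuous $\Phi$, It\^o's formula reads
\begin{equation}\label{ito}
dF(\kappa,Z)=F_z\,dL+F_s\,d\Phi+\cL F\,dK+F_{sz}\,dA+\tfrac12F_{ss}\,d\br\Phi .
\end{equation}
If $\Phi$ has jumps, we use left limits in the integrands. The last term is then replaced by one whose variation is at most $[\Phi]_T$ times the supremum of $|F_{ss}|$ over the relevant range.

\subsection{Wealth processes and the duality gap}

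\begin{lem}\label{lem:wealth}
Let Assumptions \ref{as:U} and \ref{as:K} hold, let $\sigma$ be a clock, and let $(\ell,\nu,c)$ be a correction. Then \eqref{XY} defines an admissible $X$, and $XY$ is a martingale. The process $\zeta:=\chi(\kappa,X)$ satisfies
\[
e^{|\zeta_T|}=O(1),\qquad\zeta-Z\in\cH_1 .
\]
If $\Phi$ is continuous, there is a continuous local martingale $\mu\in\cH_1$ such that
\begin{equation}\label{master}
\begin{aligned}
\zeta-Z={}&\mu-2\hat b\cdot\br{\mu,L}-\hat b\cdot\Phi-\hat b_z\cdot\br{L+\mu,\Phi}\\
&-\left(\hat b+\tfrac12\right)\cdot\br\mu+\tfrac12\left(\hat b\hat b_z-\hat b_s\right)\cdot\br\Phi,
\end{aligned}
\end{equation}
where a hat denotes evaluation at $(\kappa,\zeta)$. Moreover,
\begin{equation}\label{mu}
\mu\equiv_2\left(b_z(\sigma-\kappa)\lambda+\ell\right)\cdot M .
\end{equation}
If $\sigma=\sigma^*$, then $\mu\equiv_i\ell\cdot M$ for every $i$.
\end{lem}

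\begin{proof}
By Lemma \ref{lem:merton}, $r$ is Lipschitz in $x$, uniformly in $s$, and $r/x$ is bounded. So the equation for $X$ has a unique solution. This solution is a stochastic exponential and is thus positive. The process $XY/(xY_0)$ is the stochastic exponential of a local martingale whose bracket is at most $C(1+K_T)$. By Novikov's criterion, it is a martingale.

By \eqref{chi}, the ratio $r(\sigma,X)/r(0,X)$ is at most $e^{C\bar s}$. It\^o's formula then shows that $\chi(0,X)-\chi(0,x)$ is the sum of a continuous local martingale with bracket at most $C(1+K_T)$ and a process with variation at most $C(1+K_T)$. Since $\zeta_T=\chi(0,X_T)$, we get $e^{|\zeta_T|}=O(1)$ from \eqref{expmom}.

Let us set
\[
\varrho:=\frac{r(\sigma,X)}{r(\kappa,X)}=\exp\left(\int_\kappa^\sigma b_z(s,\chi(s,X))\,ds\right),\qquad\mu:=\left((\varrho-1)\lambda+\varrho\ell\right)\cdot M.
\]
As $b_z$ is bounded and $e^{|\sigma-\kappa|}=O(1)$, we have $\varrho-1=O(\eps)$ and $\mu\in\cH_1$. Also,
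\[
dX=r(\kappa,X)\left(d(L+\mu)+d\br{L+\mu,L}\right).
\]
For continuous $\Phi$, It\^o's formula and \eqref{chi} give
\[
\begin{aligned}
d\zeta={}&d(L+\mu)+d\br{L+\mu,L}-\left(\hat b+\tfrac12\right)d\br{L+\mu}-\hat b\,(d\Phi-dK)\\
&-\hat b_z\,d\br{L+\mu,\Phi}+\tfrac12\left(\hat b\hat b_z-\hat b_s\right)d\br\Phi .
\end{aligned}
\]
The coefficients of $dK$ add up to $\frac12$, and $\zeta_0=z_0$, so we obtain \eqref{master}. If $\Phi$ has jumps, the last term is replaced by one with variation at most $C[\Phi]_T$, because $\chi_{ss}$ is bounded. In both cases all coefficients are bounded, and $\zeta-Z\in\cH_1$.

Finally, $b_z$ is Lipschitz and $\chi$ is Lipschitz in $s$. Hence
\[
\varrho-1=b_z(\kappa,Z)(\sigma-\kappa)+O(\eps^2),
\]
which gives \eqref{mu}. The last assertion follows from \eqref{sigmastar}.
\end{proof}

\begin{lem}\label{lem:gap}
In the setting of Lemma \ref{lem:wealth}, let
\[
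\Delta:=\zeta_T-\tilde Z_T=\log\frac{Y_T}{U'(X_T)},\qquad D:=V(Y_T)+X_TY_T-U(X_T).
\]
Then
\begin{equation}\label{sandwich}
\E_0[U(X_T)]\le u(x)\le\E_0[V(Y_T)]+xY_0=\E_0[U(X_T)]+\E_0[D].
\end{equation}
If $\Delta=O(\eps^j)$, then $D=\frac12g(0,\tilde Z_T)\Delta^2+O(\eps^{3j})$. In particular, $D=O(\eps^{2j})$.
\end{lem}

\begin{proof}
The variables $V(Y_T)=w(0,\tilde Z_T)$ and $U(X_T)=w(0,\zeta_T)+w_z(0,\zeta_T)$ are $O(1)$. So \eqref{sandwich} follows from \eqref{weak} and the martingale property of $XY$. The function $a\mapsto h_0(z+a)e^{-z}-U(h_0(z+a))$ equals $-V(e^{-z})$ at $a=0$. Differentiating it gives
\begin{equation}\label{D}
D=\int_0^\Delta(1-e^{-a})\,e^{-\tilde Z_T}h_0'(\tilde Z_T+a)\,da .
\end{equation}
By \eqref{harnack}, the integrand differs from $a\,g(0,\tilde Z_T)$ by at most $Ca^2e^{C|a|}g(0,\tilde Z_T)$. It remains to note that $e^{|\Delta|}=O(1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:first} and \ref{thm:myopic}}
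Take any clock and the correction $(0,0,0)$. Then $\Delta=\zeta_T-Z_T=O(\eps)$ by Lemma \ref{lem:wealth}, so $D=O(\eps^2)$. Now \eqref{sandwich} gives Theorem \ref{thm:myopic} and the first equality in Theorem \ref{thm:first}. For the second equality, we apply \eqref{ito} to $w$. Since $\cL w=0$ and $w_{sz}=bg$, we get
\[
\E_0[V(y/N_T)]=w^0+\E_0\left[\int_0^Tbg\,dA\right]+O(\eps^2),
\]
and $w^0+xy=m(\kappa_0,x)$.\qed

\subsection{Proof of Theorem \ref{thm:hedged}}
Let $\tau$ and $\ell^*$ be as in \eqref{ellstar}, and set
\[
\nu^*:=(1_{[0,\tau]}b)\cdot\Phi^\perp,\qquad c^*:=-\alpha_0\beta^0\,1_{\{|\alpha_0|\le1\}} .
\]
Then $(\ell^*,\nu^*,c^*)$ is a correction, and $c^*=-\alpha_0\beta^0+O(\eps^i)$ for every $i$. In this subsection and the next, $Y$ and $\tilde Z$ correspond to $\nu^*$ and $c^*$.

By \eqref{ito} and $\cL\beta=-2b\beta_z$, we have $\beta(\kappa,Z)-\beta^0\equiv_1\cT(\beta_z\cdot L)$. Since $d\alpha=d\Psi-dA$ and $\Psi-\Psi_0\in\cH_2$, integration by parts gives
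\[
\alpha\beta(\kappa,Z)-\alpha_0\beta^0\equiv_2\cT\left((\alpha\beta_z)\cdot L\right)-\beta\cdot A .
\]
Next, $\cT((b\varphi)\cdot M)=(b\varphi)\cdot M-2b^2\cdot A$ and $\beta=b_z+2b^2$. Therefore,
\begin{equation}\label{key}
\cT(\ell^*\cdot M)-b\cdot\Phi-b_z\cdot A\equiv_2\alpha\beta(\kappa,Z)-\alpha_0\beta^0-\nu^* .
\end{equation}

Now let $X=X^{\sigma,\ell}$. In \eqref{master}, the coefficients are Lipschitz and $\zeta-Z=O(\eps)$, so
\[
\zeta-Z\equiv_2\cT\mu-b\cdot\Phi-b_z\cdot A .
\]
By \eqref{mu}, $\mu\equiv_2\tilde\mu+\ell^*\cdot M$. Using \eqref{key} and $\alpha_T=0$, we obtain
\[
\zeta_T-Z_T=(\cT\tilde\mu)_T-\alpha_0\beta^0-\nu^*_T+O(\eps^2).
\]
As $\tilde Z_T-Z_T=-\alpha_0\beta^0-\nu_T^*+O(\eps^2)$, it follows that
\begin{equation}\label{Delta}
\Delta=(\cT\tilde\mu)_T+O(\eps^2).
\end{equation}

For $(\sigma,\ell)=(\sigma^*,\ell^*)$, we have $\tilde\mu\in\cH_2$ by \eqref{sigmastar}. So $\Delta=O(\eps^2)$, and Lemma \ref{lem:gap} gives the first assertion together with
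\begin{equation}\label{dualvalue}
u(x)=\E_0[V(Y_T)]+xY_0+O(\eps^4).
\end{equation}

For general $(\sigma,\ell)$, let $S:=\cT\tilde\mu\in\cH_1$. By \eqref{dualvalue}, \eqref{Delta}, and Lemma \ref{lem:gap},
\[
u(x)-\E_0[U(X_T)]=\E_0[D]+O(\eps^4)=\tfrac12\,\E_0\left[g(0,Z_T)S_T^2\right]+O(\eps^3).
\]
By \eqref{ito} and \eqref{ids}, $g(\kappa,Z)-g^0\equiv_1(2bg)\cdot L$. In the product rule for $g(\kappa,Z)S^2$, the drift term $-4bgS\,d\br{\tilde\mu,L}$ cancels the covariation term. We are left with
\[
g(\kappa,Z)S^2\equiv_3(2gS)\cdot\tilde\mu+(2bgS^2)\cdot L+g\cdot\br{\tilde\mu}.
\]
The first two terms are martingales, and the second assertion follows.\qed

\subsection{Proofs of Theorems \ref{thm:second} and \ref{thm:explicit}}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We expand the right-hand side of \eqref{dualvalue}. If $\cL F=0$, then, with all coefficients evaluated at $(\kappa,\tilde Z)$,
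\begin{equation}\label{ito2}
\begin{aligned}
dF(\kappa,\tilde Z)={}&F_z\,d(L-\nu^*)+F_s\,d\Phi+F_{sz}\,dA\\
&-F_{sz}\,d\br{\nu^*,\Phi}+F_s\,d\br{\nu^*}+\tfrac12F_{ss}\,d\br\Phi .
\end{aligned}
\end{equation}
The terms in the second line belong to $\cH_2$. In them, replacing $\tilde Z$ by $Z$ and removing the stopping at $\tau$ costs $O(\eps^3)$. We take $F=w$ and use $w_{sz}=bg$ and $w_s=g/2$ to get
\begin{equation}\label{step1}
\begin{aligned}
\E_0[V(Y_T)]={}&w(\kappa_0,z_0+c^*)+\E_0\left[\int_0^Tw_{sz}(\kappa,\tilde Z)\,dA\right]\\
&+\tfrac12\,\E_0\left[\int_0^T\left(w_{ss}\,d\br\Phi-b^2g\,d\br{\Phi^\perp}\right)\right]+O(\eps^3).
\end{aligned}
\end{equation}

Next, we apply the product rule and \eqref{ito2} to $\alpha\,w_{sz}(\kappa,\tilde Z)$, which vanishes at $T$. The brackets of $\Psi$ with $\Phi$ and $\nu^*$ lie in $\cH_3$. So does the integral of $\alpha$ against the second line of \eqref{ito2}. Since $w_{szz}=\beta g$, we obtain
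\begin{equation}\label{step2}
\begin{aligned}
\E_0\left[\int_0^Tw_{sz}(\kappa,\tilde Z)\,dA\right]={}&\alpha_0w_{sz}(\kappa_0,z_0+c^*)\\
&+\E_0\left[\int_0^T\left(\beta g\,d\br{L,\Psi}+\alpha w_{sszz}\,dA\right)\right]+O(\eps^3).
\end{aligned}
\end{equation}
We have $\alpha^2-\alpha_0^2\equiv_3-2\alpha\cdot A$, and the drift of $w_{sszz}(\kappa,Z)$ lies in $\cH_1$ by \eqref{ito}. The product rule for $\alpha^2w_{sszz}(\kappa,Z)$ therefore gives
\begin{equation}\label{step3}
\E_0\left[\int_0^T\alpha w_{sszz}\,dA\right]=\tfrac12\alpha_0^2(w_{sszz})^0+O(\eps^3).
\end{equation}

Finally, at $z_0$ the function $z\mapsto w(\kappa_0,z)+xe^{-z}$ has value $m(\kappa_0,x)$, first derivative $0$, and second derivative $g^0$. By Taylor's formula,
\[
\begin{aligned}
&w(\kappa_0,z_0+c^*)+xe^{-z_0-c^*}+\alpha_0w_{sz}(\kappa_0,z_0+c^*)\\
&\qquad=m(\kappa_0,x)+\alpha_0(bg)^0-\tfrac12\alpha_0^2(\beta^2g)^0+O(\eps^3).
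\end{aligned}
\]
Combining this with \eqref{dualvalue} and \eqref{step1}--\eqref{step3} gives \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $F$ be one of $\beta g$, $w_{ss}$, $b^2g$, and let $B$ be the corresponding bracket. The derivatives of $F$ of weight at most $4$ have exponential growth, so $F(\kappa,Z)-F^0\in\cH_0$. Integration by parts and \eqref{conc} give
\[
\int_0^TF\,d(B-\bar B)=O(\eps^3).
\]
The variation of $\bar B$ is $O(\eps^2)$. So it suffices to prove that
\begin{equation}\label{freeze}
\E_0[F(\kappa_t,Z_t)]-F^*(\bar K_t)=O(\eps),\quad\text{uniformly in }t .
\end{equation}
Since $\kappa-(\kappa_0-\bar K)=(\Phi-\Phi_0)-(K-\bar K)=O(\eps)$, we may replace $\kappa_t$ by $\kappa_0-\bar K_t$ in \eqref{freeze}. Fix $t$, and let
\[
P(s,z):=\E\left[F\left(\kappa_0-\bar K_t,\,z+\sqrt s\,\eta+\tfrac s2\right)\right],
\]
with the expectation in $\eta$ only. Then $\cL P=0$. The process $P(\bar K_t-\bar K_v,Z_v)$, $v\le t$, starts at $F^*(\bar K_t)$ and ends at $F(\kappa_0-\bar K_t,Z_t)$. Its differential is $P_z\,dL+P_s\,d(K-\bar K)$. We integrate the last term by parts, noting that the drift of $P_s$ along the same arguments is $P_{ss}\,d(K-\bar K)$. This bounds the difference of the expectations by
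\[
C\,\E_0\left[(1+K_T)\sup_{v\le T}e^{C|Z_v|}\,\sup_{v\le T}|K_v-\bar K_v|\right]=O(\eps).
\]
The bound does not depend on $t$, so \eqref{freeze} holds. For $F=\beta g$ and $F=w_{ss}$, we have $\cL F=0$, and thus $F^*\equiv F^0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
By Lemma \ref{lem:wealth}, $\Delta^1=O(\eps)$. Suppose that $(\ell^k,\nu^k,c^k)$ is a correction and $\Delta^k=O(\eps^k)$. By \eqref{expmom}, the density of $\widetilde\R$ and its reciprocal are $O(1)$, so the orders are the same under $\PP$ and $\widetilde\R$. The Burkholder--Davis--Gundy inequality under $\widetilde\R$ shows that, in \eqref{GKW},
\[
c'=O(\eps^k),\qquad\ell'\cdot M,\ \nu'\in\cH_k .
\]
Here $\nu'$ is also a $\PP$-local martingale, because $\br{\nu',L}=0$. Hence $(\ell^{k+1},\nu^{k+1},c^{k+1})$ is a correction, and the truncations in its definition are negligible to every order.

Let $\zeta^k$, $\mu^k$, and $\tilde Z^k$ be the processes associated with the $k$-th correction. By Lemma \ref{lem:wealth},
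\[
\mu^{k+1}-\mu^k\equiv_{k+1}-\ell'\cdot M .
\]
Suppose that $\zeta^{k+1}-\zeta^k=O(\eps^i)$ for some $1\le i\le k$. This is true for $i=1$. We subtract the two versions of \eqref{master}. Every coefficient there is bounded and Lipschitz in $\zeta$, and it multiplies an element of $\cH_1$. Using also $\zeta^k-Z=O(\eps)$, we get
\[
\zeta^{k+1}-\zeta^k\equiv_{i+1}-\cT(\ell'\cdot M).
\]
If $i<k$, this shows that $\zeta^{k+1}-\zeta^k=O(\eps^{i+1})$. So, by induction, the last display holds with $i=k$. On the dual side,
\[
\tilde Z_T^{k+1}-\tilde Z_T^k=c'+\nu'_T+O(\eps^{k+1}).
\]
Thus, by \eqref{GKW} at time $T$,
\[
\Delta^{k+1}=\Delta^k-\cT(\ell'\cdot M)_T-c'-\nu'_T+O(\eps^{k+1})=O(\eps^{k+1}).
\]
This completes the induction on $k$, and Lemma \ref{lem:gap} gives the formulas for $u$.

Now let $\widehat X$ be optimal. Define $\widehat\Delta$ and $\widehat D$ as in Lemma \ref{lem:gap}, for the pair $(\widehat X,Y^k)$. Since $\widehat XY^k$ is a supermartingale,
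\[
\E_0[\widehat D]\le\E_0[V(Y_T^k)]+xY_0^k-u(x)=O(\eps^{2k}).
\]
By \eqref{D} and \eqref{harnack}, $\widehat D\ge C^{-1}g(0,\tilde Z_T^k)\min(\widehat\Delta^2,1)$, and $1/g(0,\tilde Z_T^k)=O(1)$. So $\eps^{-k}\widehat\Delta$ is bounded in probability. The same is then true of $\eps^{-k}(\Delta^k-\widehat\Delta)$, which is the last assertion.\qed

\subsection{Proofs of the assertions from section \ref{sec:frac}}
We write $D_v$ for the Malliavin derivative. We use the chain rule, the identity $D_v\E_t[\,\cdot\,]=\E_t[D_v\,\cdot\,]$ for $v\le t$, and the Clark--Ocone formula
\[
\xi=\E_0[\xi]+\int_0^T\E_v[D_v\xi]\,dW_v,\qquad\xi\in\mathbb D^{1,2},
\]
see \cite[Sections 1.2 and 1.3]{Nua06}.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Conditioning on $\cF_0$, we may take $\Xi^0$ to be deterministic. No constant below depends on it. We extend $G$ by zero outside $[0,T]$. Let us say that an adapted process $\xi$ has \emph{type $j$} if
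\[
|\xi_t|\le C\eps^j,\qquad|D_v\xi_t|\le\gamma(t-v),
\]
for a deterministic $\gamma\in\mathbb L^1(\R)\cap\mathbb L^2(\R)$ with $\|\gamma\|_{\mathbb L^1}\le C\eps^{j+1}$. Types add under multiplication. We need two facts.

First, let $\xi$ have type $j$ and let $B:=\int_0^\cdot\xi_t\,dt$. The Clark--Ocone formula and the inequalities of Burkholder--Davis--Gundy and Young give, for $t'<t$,
\[
\left\|(B-\bar B)_t-(B-\bar B)_{t'}\right\|_{\mathbb L^p}\le C_p\left\|\int_{t'}^t\gamma(a-\cdot)\,da\right\|_{\mathbb L^2(\R)}\le C_p\,\eps^{j+1}\sqrt{t-t'} .
\]
By Kolmogorov's criterion, $B-\bar B=O(\eps^{j+1})$.

Second, let $f$ be bounded with a bounded continuous gradient. Let $\pi$ be a signed measure on $[0,T]^2$ with total variation at most $C\eps^j$. Then
\begin{equation}\label{form}
\xi_t:=\int_{[0,T-t]^2}\E_t\left[f(\Xi_{t+t_1},\Xi_{t+t_2})\right]\pi(dt_1,dt_2)
\end{equation}
has type $j$, with $\gamma(a)=C\int(|G(a+t_1)|+|G(a+t_2)|)\,|\pi|(dt_1,dt_2)$.

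In particular, $\Lambda(\Xi)$ has type $0$. By the Clark--Ocone formula, $d\Phi=\phi\,dW$, where
\[
\phi_t=\int_0^{T-t}\E_t\left[\nabla|\Lambda|^2(\Xi_{t+a})\right]G(a)\,da .
\]
The components of $\phi$ are sums of terms \eqref{form} with $j=1$. Hence $dA_t/dt=\phi_t\Lambda(\Xi_t)$ has type $1$, and taking expectations gives the formula for $\alpha_0$. Likewise $d\Psi=\psi\,dW$, where
\[
\psi_v=\iint_{0<t_1<t_2<T-v}\E_v\left[D_v\left(\nabla|\Lambda|^2(\Xi_{v+t_2})\,G(t_2-t_1)\,\Lambda(\Xi_{v+t_1})\right)\right]dt_1\,dt_2 .
\]
By the chain rule, the components of $\psi$ are sums of terms \eqref{form}. In each of them, the density of $\pi$ is an entry of $G(t_2-t_1)$ times an entry of $G(t_1)$ or of $G(t_2)$. So $\psi$ has type $2$.

Therefore, the time derivatives of $K$ and $A$ have types $0$ and $1$, and those of $\br\Phi$, $\br{\Phi^\perp}$, and $\br{L,\Psi}$ have type $2$. The first fact gives all the required concentration bounds. It remains to note that $K$ is bounded and all local martingales are continuous.
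\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fOU}]
We have
\[
|\mathcal K(t)|\le C\min\left(t^{H-1/2},\,t^{H-3/2}\right),
\]
and $\mathcal K(t)=e^{-t}$ if $H=\frac12$. For $t\le1$, the bound is clear. For $t>1$, write $t^{H-1/2}=t^{H-1/2}(e^{-t}+\int_0^te^{-v}dv)$ in \eqref{fOU} and split the resulting integral at $t/2$. It follows that, in both regimes,
\[
\int_0^T|G(t)|\,dt=\theta^{1/2}\int_0^{T/\theta}|\mathcal K(t)|\,dt\le C\eps .
\]
So Theorem \ref{thm:gauss} applies. We take $\bar s:=1+T\sup|\Lambda|^2$, and it remains to show that $\sigma-\kappa=O(\eps)$.

In the slow regime, $\Xi$ is the stationary solution of $d\Xi=-\theta^{-1}\Xi\,dt+\theta^{-H}dW^H$, where $W^H$ is a fixed multiple of a fractional Brownian motion. Its stationary law does not depend on $\theta$. Hence $\|\Xi_t-\Xi_{t'}\|_{\mathbb L^p}\le C_p\,\eps|t-t'|^H$ on $[0,T]$, and $\Xi-\Xi_0=O(\eps)$ by Kolmogorov's criterion. Since
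\[
|\kappa_t-\sigma_t|\le C\,\E_t\left[\sup_{v\le T}|\Xi_v-\Xi_0|\right],
\]
the claim follows from Doob's inequality.

In the fast regime, let $J_t:=K_t-t\,\E[|\Lambda(\Xi_0)|^2]$. This process has mean zero. The Clark--Ocone formula for $W'$ on $(-\infty,T]$ gives
\[
\|J_t-J_{t'}\|_{\mathbb L^p}\le C_p\left\|\int_{t'}^t|G(a-\cdot)|\,da\right\|_{\mathbb L^2(\R)},
\]
where $G$ is now the kernel on $(0,\infty)$. If $H\le\frac12$, then $\|G\|_{\mathbb L^1(0,\infty)}\le C\theta^{1/2}$, and the right-hand side is at most $C_p\,\eps|t-t'|^{1/2}$. If $H>\frac12$, then $|G(a)|\le C\theta^{1-H}a^{H-3/2}$, and it is at most $C_p\,\eps|t-t'|^H$. In both cases $J=O(\eps)$. Finally, $\kappa_t-\sigma_t=\E_t[J_T]-J_t=O(\eps)$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In both examples, $\cF_0$ is trivial and $U(x)=2\sqrt x$, so that $V(y)=1/y$. The first one shows that the exponential moments in Assumption \ref{as:K} cannot be dropped.

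\begin{exa}
Let $(W^1,W^2)$ be a two-dimensional Brownian motion, $T=2$, and $M=W^1$. Let $\lambda=0$ on $[0,1]$ and $\lambda=(1+\eps|W_1^2|^3)^{1/2}$ on $(1,2]$. Then $\E[K_T]$ is bounded, $K_T-\E[K_T]=O(\eps)$, and $A=0$. However, for $X=x\cE(2\lambda\cdot R)$ and every $\eps>0$,
\[
\E[U(X_T)]=2\sqrt x\,\E\left[e^{K_T/2}\right]=\infty .
\]
\end{exa}

The second example shows that, without Assumption \ref{as:A}, the first correction need not be $\alpha_0(bg)^0$.

\begin{exa}
Let $M=W$ be a Brownian motion, $T=3$, and
\[
\xi:=\operatorname{sign}(W_1)\sin(W_2-W_1).
\]
Let $\lambda=1$ on $[0,2]$ and $\lambda=(1+\eps\xi)^{1/2}$ on $(2,3]$. Then $K_T=3+\eps\xi$, so Assumption \ref{as:K} holds and $\kappa_0=3$. Also, $\alpha_0=\eps\,\E[W_2\xi]=0$.

Let $\mathbb Q$ be the measure under which $W$ has unit drift on $[0,2]$. Then $\E[N_T]=e^3\,\E^{\mathbb Q}[e^{\eps\xi}]$, while $w(3,z)=e^{z+3}$. By Theorem \ref{thm:first},
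\[
u(x)-m(3,x)=\eps\,e^{z_0+3}\,\E^{\mathbb Q}[\xi]+O(\eps^2).
\]
Here $\E^{\mathbb Q}[\xi]=\PP[|\eta|<1]\,e^{-1/2}\sin1>0$. Thus the value function has a term of order $\eps$, although $\alpha_0=0$.
\end{exa}

\end{document}
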